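\documentclass{IEEEtran}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\F}{\mathbb{F}_q}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Optimal Trade-off for Rack-Aware Regenerating Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When an erasure-coded data center repairs a node, the traffic that matters most is the traffic between racks. Hou, Lee, Shum and Hu determined the optimal trade-off between storage and cross-rack repair bandwidth under functional repair, by evaluating the minimum cuts of all information flow graphs. We give a short, self-contained proof of this trade-off. The upper bound on the file size is the usual counting argument. The bound is attained by keeping one inequality for each set of at most $k$ nodes: the dimension of what the set stores is at least a number that depends only on its size and on how many whole racks it contains. A greedy repair preserves these inequalities. The proof uses no flow graph, no network coding theorem and no determinant, and the resulting codes survive any number of repairs over one finite field.
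\end{abstract}

\section{Introduction}

A data center spreads each file over many storage nodes, and the nodes are mounted in racks. An erasure code protects the file by making it recoverable from any $k$ of the $n$ nodes. Failed nodes must be replaced continually, so the amount of data moved in a repair is a main cost of the code.

Dimakis {\em et al.} \cite{dimakis} introduced {\em regenerating codes (RC)} and found the best trade-off between this cost and the storage per node. Their model charges every link equally, whereas links between racks are much scarcer than links inside a rack. Hou {\em et al.} \cite{hou} therefore count only the symbols that cross racks. Their main result is the optimal trade-off for this model, and codes that attain it are called {\em rack-aware regenerating codes (RRC)}.

The derivation in \cite{hou} follows the route of \cite{dimakis}. Each history of failures is drawn as an information flow graph, and the smallest cut is found among all cuts of all these graphs. Passing from cuts to codes then requires the multicast theorem of network coding, and the field supplied by that theorem grows with the number of repairs. We show that one can work directly with the present contents of the nodes and dispense with the history.

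\subsection{Contributions}
\begin{itemize}
\item First, we prove that the bound of \cite{hou} is the exact maximum file size, for all parameters of that paper (Theorem~\ref{thm:main}). The new part is the proof of attainability in Section~\ref{sec:cons}. It consists of one lemma of linear algebra and an induction step with two cases, and it quotes no result about regenerating codes. The trade-off curve (Theorem~\ref{thm:curve}) and the value of the minimum cut (Corollary~\ref{cor:cut}) follow.
\item Second, the proof gives linear codes that withstand an unlimited sequence of failures, with arbitrary helper racks, over any field of size at least $\sum_{s<k}\binom{n-1}{s}$. This size does not depend on the file size, the node size or the repair bandwidth.
\end{itemize}
The exact-repair constructions that \cite{hou} gives at the two ends of the curve are separate results, and we do not treat them.

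\subsection{Paper Organization}
Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:model} fixes the model. Section~\ref{sec:tradeoff} states the trade-off. Section~\ref{sec:cons} constructs the codes. Section~\ref{sec:comp} compares the proof with earlier ones, and Section~\ref{sec:concl} concludes. The appendices contain the counting bound and the two consequences.

\section{Related Works}
\label{sec:related}

\begin{table*}
\caption{Methods for attaining the functional-repair trade-off.}
\label{tb:cmp}
\centering
\begin{tabular}{|l|l|l|l|}
\hline
 & Model & Method & Repairs over one field\\
\hline\hline
Dimakis {\em et al.} \cite{dimakis} & one node per rack & minimum cuts and network coding & bounded\\
\hline
Wu \cite{wu} & one node per rack & path weaving & unbounded\\
\hline
Gao and Shum \cite{gao1,gao2} & one node per rack, help by transfer & signal flow graphs and gammoids & unbounded\\
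\hline
Prakash {\em et al.} \cite{prakash} & recovery from whole racks & MDS codes combined with \cite{wu} & unbounded\\
\hline
Hou {\em et al.} \cite{hou}, Zhang and Zhou \cite{zhang} & racks, recovery from any $k$ nodes & minimum cuts and network coding & bounded\\
\hline
This paper & racks, recovery from any $k$ nodes & one dimension bound per set of nodes & unbounded\\
\hline
\end{tabular}
\end{table*}

Table~\ref{tb:cmp} lists the closest results. The minimum storage point of the rack model is due to Hu {\em et al.} \cite{hu}, and Chen and Barg \cite{chen} gave explicit exact-repair codes at that point. Prakash {\em et al.} \cite{prakash} found the trade-off when the file is read from whole racks. Zhang and Zhou \cite{zhang} extended the bound of \cite{hou} to fewer helper racks, again through flow graphs. They classify data collectors by the number of whole racks they read, and their expression for the cut is the function that we turn into an invariant.

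Keeping a finite list of rank conditions through every repair is the idea of Wu \cite{wu}, who used it to attain the trade-off of RC over a fixed field. Gao and Shum \cite{gao1,gao2} recently obtained fixed-field RC in which the helpers do no computation, when all survivors help or when the code selects the helpers. Hollmann and Poh \cite{hp} describe linear functional repair in terms of admissible configurations of subspaces, and we use this language. Conditions on the dimensions of sums of node spaces also appear in the work of Hollmann \cite{hollmann}, for RC with $k=d=n-1$, and of Mital {\em et al.} \cite{mital}, for broadcast repair.

Two of our ingredients are standard. Choosing each coding vector outside a union of subspaces, as in Lemma~\ref{lem:generic}, goes back in network coding to Li {\em et al.} \cite{lyc} and Jaggi {\em et al.} \cite{jaggi}. The proof of the upper bound is the familiar chain-rule argument for RC (see \cite{shah} and \cite[Lemma~10]{gao2}), applied to the failure pattern of \cite{hou}. What we add is the observation that the inequalities \eqref{eq:good} below are preserved by a repair with no auxiliary conditions, and the exchange argument that proves it.

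\section{System Model}
\label{sec:model}

We use the model of \cite{hou}. There are $r$ racks of $n/r$ nodes each, and $X_{h,i}$ denotes node $i$ of rack $h$. A file of $B$ symbols over an alphabet of size $q\ge2$ is encoded so that every node holds $\alpha$ symbols.

Nodes fail one at a time. A failed node is replaced by a new node in the same rack, called the {\em host rack}. Any $d$ of the other racks may be named as {\em helpers}. Each helper sends $\beta$ symbols computed from its entire contents. The new node computes its $\alpha$ symbols from these messages and from the contents of the surviving nodes of the host rack. The cross-rack repair bandwidth is thus $\gamma=d\beta$.

Repair is {\em functional}: the new contents need not equal the lost ones. We require the {\em $(n,k)$ recovery property}, that any $k$ nodes determine the file, both initially and after every sequence of repairs. All encoding, repair and decoding maps may be nonlinear, and may depend on the failures and helper choices made so far. Such a scheme is called a rack-based storage system $RSS(n,k,r,d,\alpha,\beta)$. As in \cite{hou}, we put
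\[
m:=\lfloor kr/n\rfloor
\]
and assume $m\le d<r$. A set of at most $k$ nodes contains at most $m$ whole racks.

In \cite{hou}, node $X_{h,1}$ is the {\em relayer} of rack $h$, and a data collector that reads it is assumed to read the whole rack. The collector in our upper bound obeys this convention, and our codes serve every set of $k$ nodes. The results therefore hold with or without the convention.

\section{Optimal Trade-off Between Storage and Cross-rack Repair Bandwidth}
\label{sec:tradeoff}

Define
\begin{equation}
\Phi(\alpha,\beta):=k\alpha+\sum_{\ell=1}^{m}\min\{(d-\ell+1)\beta-\alpha,\,0\}.
\label{eq:phi}
\end{equation}

\begin{theorem}
\label{thm:main}
Let $m\le d<r$, and let $\alpha,\beta,B$ be nonnegative integers.
\begin{enumerate}
\item[(i)] Every $RSS(n,k,r,d,\alpha,\beta)$ with file size $B$ satisfies $B\le\Phi(\alpha,\beta)$.
\item[(ii)] If $B\le\Phi(\alpha,\beta)$ and $q$ is a prime power with
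\begin{equation}
q\ge\sum_{s=0}^{k-1}\binom{n-1}{s},
\label{eq:field}
\end{equation}
then there is a linear $RSS(n,k,r,d,\alpha,\beta)$ over $\F$ with file size $B$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem~1]{hou} and is proved in Appendix~\ref{app:bound}. Part (ii) is proved in Section~\ref{sec:cons}.

Since $\Phi$ is homogeneous, every rational triple with $B\le\Phi(\alpha,\beta)$ is realized after clearing denominators. We may therefore treat the parameters as real numbers. Let $\alpha^*(\beta)$ be the least $\alpha$ with $\Phi(\alpha,\beta)\ge B$. If $m=0$, it is $B/k$. Otherwise it is given by the next statement, which is \cite[Theorem~2]{hou}.

\begin{theorem}
\label{thm:curve}
Let $m\ge1$ and $B>0$. For $0\le i\le m-1$, put
\begin{align*}
g(i)&=\frac{i(2d-2m+i+1)}{2d},\\
f(i)&=\frac{2B}{2k(d-m+1)+i(2k-i-1)}.
\end{align*}
Then $\alpha^*(\beta)=B/k$ for $\beta\ge f(0)$, and
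\[
\alpha^*(\beta)=\frac{B-g(i)d\beta}{k-i}\quad\text{for } f(i)\le\beta<f(i-1),
\]
where $1\le i\le m-1$. At $\beta=f(m-1)$ we have $\alpha^*(\beta)=d\beta$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:curve}.
\end{proof}

The values $\beta=f(0)$ and $\beta=f(m-1)$ give the minimum storage (MSRR) and minimum bandwidth (MBRR) points of \cite{hou}:
\begin{gather*}
(\alpha_{\mathrm{MSRR}},\gamma_{\mathrm{MSRR}})=\Big(\frac Bk,\ \frac{Bd}{k(d-m+1)}\Big),\\
\alpha_{\mathrm{MBRR}}=\gamma_{\mathrm{MBRR}}=\frac{Bd}{kd-m(m-1)/2}.
\end{gather*}

The proof in \cite{hou} also evaluates the minimum cut. We do not need this value, but it can be read off from Theorem~\ref{thm:main}.

\begin{corollary}
\label{cor:cut}
For real $\alpha,\beta\ge0$, the smallest capacity of a cut, over all information flow graphs of \cite{hou}, is $\Phi(\alpha,\beta)$.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:cut}, where the graphs are defined.
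\end{proof}

\section{Functional-Repair Construction of RRC for All Parameters}
\label{sec:cons}

Throughout this section, $B\le\Phi(\alpha,\beta)$ and $q$ satisfies \eqref{eq:field}.

\subsection{Notation}

The file is a vector $\mathbf{s}\in\F^B$. Each node $x$ is assigned a subspace $V_x\subseteq\F^B$ of dimension at most $\alpha$, and stores the inner products of $\mathbf{s}$ with a basis of $V_x$. The subspaces do not depend on $\mathbf{s}$ and are public. For a set $S$ of nodes, write $V_S=\sum_{x\in S}V_x$. From the contents of $S$ one can compute the inner product of $\mathbf{s}$ with any vector of $V_S$. In particular, $S$ determines the file if $V_S=\F^B$.

Let $w(S)$ be the number of racks contained in $S$. For $|S|\le k$, let $\rho(S)$ be the smaller of $B$ and
\begin{equation}
|S|\alpha+\sum_{\ell=1}^{w(S)}\min\{(d-\ell+1)\beta-\alpha,\,0\}.
\label{eq:rho}
\end{equation}
We call an assignment of subspaces {\em good} if
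\begin{equation}
\dim V_S\ge\rho(S)\quad\text{whenever } |S|\le k.
\label{eq:good}
\end{equation}
We use three properties of $\rho$.
\begin{enumerate}
\item[(a)] If $|S|=k$, then $\rho(S)=B$.
\item[(b)] If $|S'|=|S|$ and $w(S')\le w(S)$, then $\rho(S')\ge\rho(S)$.
\item[(c)] Let $S=T\cup\{x\}$ with $x\notin T$. Then $\rho(S)\le\rho(T)+\alpha$. If $S$ contains the rack of $x$, then also $\rho(S)\le\rho(T)+(d-w(T))\beta$.
\end{enumerate}
Properties (a) and (b) hold because the summands in \eqref{eq:rho} are at most zero and $w(S)\le m$. For (c), adding $x$ to $T$ increases \eqref{eq:rho} by $\min\{\alpha,(d-w(T))\beta\}$ if $x$ completes its rack, and by $\alpha$ otherwise.

By (a), a good assignment has the $(n,k)$ recovery property. It remains to find one and to keep it good.

\subsection{Construction for Any $\alpha$ and $\beta$}

\textbf{Idea.} We choose every transmitted or stored vector so that it enlarges each relevant span that it possibly can. If a helper rack fails to enlarge a span, then that span already contains the whole rack. A node of this rack can then stand in for the failed node.

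\begin{lemma}
\label{lem:generic}
Let $W$ be a subspace of $\F^B$, let $b\ge0$ be an integer, and let $\mathcal U$ be a family of at most $q$ subspaces of $\F^B$. There is a subspace $P\subseteq W$ with $\dim P\le b$ such that every $U\in\mathcal U$ satisfies
\[
U+P\supseteq W\quad\text{or}\quad\dim(U+P)=\dim U+b.
\]
\end{lemma}
\begin{proof}
For $b=0$ take $P=0$. Suppose that $P$ works for $b$, and consider the members $U$ with $U+P\not\supseteq W$. If there are none, $P$ works for $b+1$. Otherwise, the spaces $W\cap(U+P)$ are at most $q$ proper subspaces of $W$. Each has at most $|W|/q$ elements and all contain $0$, so some $\mathbf v\in W$ lies in none of them. The span of $P$ and $\mathbf v$ works for $b+1$.
\end{proof}

We call such a $P$ a {\em generic $b$-subspace of $W$ for $\mathcal U$}. Every family below is indexed by the sets of fewer than $k$ nodes drawn from at most $n-1$ given nodes. By \eqref{eq:field}, it has at most $q$ members.

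\textbf{Construction.} Fill the nodes one after another. Let $V_x$ be a generic $\alpha$-subspace of $\F^B$ for the spaces $V_T$, where $T$ runs over the sets of fewer than $k$ nodes filled before $x$. Induction on $|S|$, removing the last node of $S$, gives $\dim V_S\ge\min\{B,|S|\alpha\}\ge\rho(S)$ for $|S|\le k$. The initial assignment is therefore good.

\textbf{Repair.} Suppose that node $x$ fails and the helper racks are $H_1,\ldots,H_d$, regarded as sets of nodes. Let $T$ run over the sets of fewer than $k$ surviving nodes, and let $A_0$ be the sum of the spaces of the survivors in the host rack.
\begin{enumerate}
\item For $\ell=1,\ldots,d$, rack $H_\ell$ sends the inner products for a generic $\beta$-subspace $P_\ell$ of $V_{H_\ell}$ for the spaces $V_T+A_{\ell-1}$. Put $A_\ell=A_{\ell-1}+P_\ell$.
\item The new node is assigned a generic $\alpha$-subspace $V'_x$ of $A_d$ for the spaces $V_T$.
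\end{enumerate}
Each helper sends at most $\beta$ symbols. The new node can compute its at most $\alpha$ symbols because $V'_x\subseteq A_d$.

\begin{theorem}
\label{thm:step}
If the assignment is good before a repair, then it is good after the repair.
\end{theorem}
\begin{proof}
Only sets containing $x$ are affected. Let $S=T\cup\{x\}$, where $T$ is a set of fewer than $k$ survivors, and put $V'_S=V_T+V'_x$. We must show that $\dim V'_S\ge\rho(S)$. If $\dim V'_S=\dim V_T+\alpha$, this follows from (c). By Step~2, we may therefore assume that
\[
V'_S\supseteq V_T+A_d.
\]
Call a survivor $y\notin T$ a {\em substitute} if $V_y\subseteq V'_S$ and $w(T\cup\{y\})\le w(S)$. If there is a substitute, we are done, because (b) gives
\[
\dim V'_S\ge\dim V_{T\cup\{y\}}\ge\rho(T\cup\{y\})\ge\rho(S).
\]

{\em Case 1: $S$ omits a node $y$ of the host rack.} Then $V_y\subseteq A_0\subseteq V'_S$. The sets $T\cup\{y\}$ and $S$ agree outside the host rack, and neither contains the host rack. Hence $y$ is a substitute.

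{\em Case 2: $S$ contains the host rack.} Then $w(S)=w(T)+1$, so every survivor $y\notin T$ satisfies $w(T\cup\{y\})\le w(S)$. At least $d-w(T)$ helper racks $H_\ell$ are not contained in $T$. If one of them has $V_{H_\ell}\subseteq V_T+A_\ell$, any node of $H_\ell\setminus T$ is a substitute. Otherwise, by Step~1, each of them satisfies
\[
\dim(V_T+A_\ell)=\dim(V_T+A_{\ell-1})+\beta.
\]
Adding these gains and using (c), we obtain
\[
\dim V'_S\ge\dim V_T+(d-w(T))\beta\ge\rho(S).\qedhere
\]
\end{proof}

The assignment thus stays good through every sequence of repairs, which proves Theorem~\ref{thm:main}(ii).

\textbf{Example.} Let $(n,k,r,d)=(10,7,5,4)$, $\alpha=3$ and $\beta=1$. Then $m=3$ and $B=\Phi=20$, a corner of the curve strictly between the MSRR and MBRR points. Any field with $q\ge466$ suffices. A good assignment requires dimension $20$ for seven nodes, $17$ for three whole racks, and $3|S|$ for every other set $S$ of at most six nodes. Suppose that $S$ consists of three whole racks and one of its nodes fails. The five survivors in $S$ span $15$ dimensions, and the two helper racks outside $S$ each add one more. Neither can fail to do so, since a node of that rack together with the five survivors already spans $18$ dimensions.

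\section{Comparison}
\label{sec:comp}

\subsection{Steps of the Proof}
The argument of \cite{hou,zhang} has two substantial steps. One must bound every cut in the graph of every repair history, and one must convert the cuts into a code by the multicast theorem. To allow unlimited repairs over one field, the known approach of \cite{prakash}, for recovery from whole racks, calls on Wu's theorem \cite{wu} as a further ingredient.

Here these steps are replaced by Lemma~\ref{lem:generic} and Theorem~\ref{thm:step}, which concern a single repair. The conditions \eqref{eq:good} mention only sets of nodes. They involve no order of failures and no selection of symbols inside a node. For $r=n$, Case~1 cannot occur, and what remains is a proof of the theorem of \cite{dimakis,wu}.

\subsection{Field Size and Repair Cost}
The bound \eqref{eq:field} is at most $2^{n-1}$ along the whole curve. For $r=n$, the sufficient field size of \cite{wu}, as tabulated in \cite{gao1}, is $B\binom{n\alpha}{B}$. Our construction is nevertheless an existence proof, since a repair inspects all sets of fewer than $k$ survivors. The codes of \cite{hollmann,gao1,gao2} have the additional help-by-transfer property, which we do not claim.

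\section{Conclusions and Future Work}
\label{sec:concl}

The optimal trade-off of RRC follows from a count and from one dimension inequality per set of nodes, which a greedy repair preserves. The same codes work for every sequence of failures over a fixed field. Our argument leaves open whether a field of size polynomial in $n$ suffices along the whole curve. It would also be useful to find a similar invariant when only some nodes of the host rack take part in a repair, as in \cite{prakash,zhou}.

\appendices

\section{Proof of Theorem~\ref{thm:main}(i)}
\label{app:bound}
\begin{proof}
Let $X_{1,1},\ldots,X_{m,1}$ fail in this order, and repair $X_{\ell,1}$ from the racks $\{1,\ldots,d+1\}\setminus\{\ell\}$. Then read the set $K$ formed by racks $1,\ldots,m$ and $k-mn/r$ non-relayer nodes of rack $m+1$.

As the file varies, the $k-m$ nodes of $K$ that were not replaced take at most $q^{(k-m)\alpha}$ joint values. Fix these values and the contents of the first $\ell-1$ new nodes. This fixes the survivors in rack $\ell$ and the messages sent to it by racks $1,\ldots,\ell-1$. The $\ell$-th new node is then a function of the other $d-\ell+1$ messages, so it takes at most $q^{\min\{\alpha,(d-\ell+1)\beta\}}$ values. Since $K$ distinguishes all $q^B$ files,
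\[
B\le(k-m)\alpha+\sum_{\ell=1}^m\min\{\alpha,(d-\ell+1)\beta\}=\Phi(\alpha,\beta).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:curve}}
\label{app:curve}
\begin{proof}
Fix $\beta>0$. For $\alpha\le(d-m+1)\beta$ we have $\Phi=k\alpha$. For $1\le i\le m-1$ and $(d-m+i)\beta\le\alpha\le(d-m+i+1)\beta$, only the last $i$ summands of \eqref{eq:phi} contribute, and
\[
\Phi=(k-i)\alpha+\beta\sum_{j=1}^{i}(d-m+j)=(k-i)\alpha+g(i)d\beta.
\]
So $\Phi$ is continuous and strictly increasing in $\alpha$ on $[0,d\beta]$. For $0\le i\le m-1$, its value at $\alpha=(d-m+i+1)\beta$, the right end of piece $i$, is $\beta B/f(i)$. The solution of $\Phi=B$ thus lies in piece $0$ if $\beta\ge f(0)$, and in piece $i$ if $f(i)\le\beta<f(i-1)$. Solving the linear equation on that piece gives the formula. For $\beta=f(m-1)$, the solution is the last endpoint $\alpha=d\beta$.
\end{proof}

\section{Proof of Corollary~\ref{cor:cut}}
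\label{app:cut}
In an information flow graph of \cite{hou}, each node has an in-vertex and an out-vertex, joined by a {\em storage edge} of capacity $\alpha$. The source feeds all initial in-vertices. In each rack, the out-vertex of the relayer is fed by the other out-vertices. A repair creates fresh vertices for the host rack, wired to the fresh relayer vertex in the same way. Each survivor passes its contents from its old out-vertex through its fresh vertices, without a capacity limit. The in-vertex of the new node is fed by the old out-vertices of the survivors and, through edges of capacity $\beta$, by the current relayers of the $d$ helpers. The terminal is fed by the current out-vertices of $k$ nodes. All unspecified capacities are infinite.

\begin{proof}
Take the graph of the history and the collector in Appendix~\ref{app:bound}. Remove the storage edges of the $k-m$ nodes of $K$ that were not replaced. For each $\ell\le m$, remove either the storage edge of the $\ell$-th new node or its $d-\ell+1$ edges from racks $\ell+1,\ldots,d+1$, whichever costs less. By induction on $\ell$, the source reaches no fresh out-vertex of rack $\ell$. Hence this is a cut, and its capacity is $\Phi$.

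Conversely, let $\alpha,\beta$ be integers, and run the code of Theorem~\ref{thm:main}(ii) with $B=\Phi$ along any graph. Every edge carries at most its capacity in symbols, computed from the data entering its tail. As the graph is acyclic, the symbols on a cut determine the data at the terminal, and hence the file. Every cut therefore has capacity at least $\Phi$. This extends to rational $\alpha,\beta$ by scaling, and to real values by continuity.
\end{proof}

\end{document}
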